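\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\E}{{\sf E}}
\newcommand{\M}{{\cal M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exact Sum Rules for Anomalous Couplings\\ in $W$ Pair Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I invert the dependence of semi-leptonic $W$ pair production on anomalous
triple gauge boson couplings in closed form. Each of the seven complex form
factors for left-handed electrons is a ratio of two angular moments. These sum
rules hold for couplings of any size, for off-shell $W$ bosons, and with all
Born background diagrams. The terms bilinear in the couplings cancel exactly,
as do collinear initial state radiation, beamstrahlung, and longitudinal beam
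polarization. Jet charges are not needed. With two energies, or with
transverse polarization, all 28 real couplings follow from linear equations.
One further explicit step brings the asymptotic errors at the standard model
arbitrarily close to the Cram\'er--Rao bound for an unknown radiator.
\end{abstract}

\section{Introduction}

The $\gamma WW$ and $ZWW$ vertices are fixed by the gauge symmetry of the
standard model. LEP2 tested them at the level of a few per cent \cite{LEP},
and future $e^+e^-$ colliders aim at about $10^{-4}$ \cite{Chai}. The most
informative channel is
\begin{equation}
e^+e^-\to (W^-W^+)\to \ell^-\bar\nu_\ell\,q\bar q',\qquad \ell\neq e,
\label{proc}
\end{equation}
together with its charge conjugate. It belongs to the {\tt CC11} class.

Biebel \cite{Biebel} and Biebel and Riemann \cite{BR} studied this process
with six anomalous couplings $g_j$. A cross-section then has the form
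\begin{equation}
\sigma=\sigma^{\sf SM}+\sum_j g_j\,\sigma^j+\sum_{j\le k}g_jg_k\,\sigma^{jk}.
\label{quad}
\end{equation}
The 28 coefficients are integrated numerically over the $W$ line shapes and
the initial state radiation (ISR). At 500~GeV the ISR changes backward
scattering by about 30\% \cite{Biebel}. To obtain the couplings one must
therefore know the radiator and solve quadratic equations.

Later methods use much more of the kinematical information, but the two
difficulties remain. Optimal observables \cite{DN94} have the smallest
statistical errors for small couplings. Beyond first order they lead to coupled
quadratic equations, which in general have several solutions, and ISR has to be
included in the coefficients \cite{DN98}. It was also noted in \cite{DN98} that
mean values cannot separate the couplings exactly, because the total
cross-section in their denominator depends on all of them. The sum rules of
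Papavassiliou and Philippides \cite{PP} project $\dd\sigma/\dd\cos\theta$ on
${\cal C}$ and ${\cal P}$ conserving couplings, for on-shell bosons and to
first order. The machine learning analysis \cite{Chai} is also of first order
and takes the ISR from simulation.

Here I remove both difficulties. The total cross-section is replaced by the
mean value $\E[W_0]$ of an azimuthal correlation to which only neutrino
exchange contributes. For the three parameters $\alpha_{W\phi}$, $\alpha_W$,
$\alpha_{B\phi}$ of \cite{Biebel}, for example, I obtain weights $w_j$ with
\begin{equation}
\alpha_j=\frac{\E[w_j]}{\E[W_0]}
\label{ratio}
\end{equation}
for all values of the three parameters and for every collinear radiator. The
general result, eq.~(\ref{main}), covers the most general vertex. As in
\cite{BR}, the fermions are massless, the electroweak amplitudes are taken in
Born approximation, and the radiation is collinear. The word ``exact'' always
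refers to this setting.

Several ingredients are known. The use of azimuthal angles to observe the
interference with neutrino exchange goes back to \cite{HPZH,Zepp}; see
\cite{PRW} for hadron colliders. Projectors on the $W$ density matrix are
given in \cite{GLMR}, and the projection on linearly independent terms of a
cross-section is treated in \cite{GGH}. Reading off an amplitude at an exchange
pole is an idea of Chew and Low \cite{CL}. To my knowledge, the exact linear
inversion and its independence of the radiator are new.

Section~\ref{wpair} contains the off-shell amplitudes, and in
section~\ref{rules} I derive the sum rules. They are applied to anomalous
couplings in section~\ref{ano}.

\section{$W$ Pair Production}
\label{wpair}

The on-shell helicity amplitudes for a general vertex were given in
\cite{HPZH}. The finite width was included in \cite{Muta}, and the background
diagrams in \cite{back}. The full one-loop corrections in the standard model
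are also known \cite{DDRW}, but will not be used.

Let $s$ be the squared invariant mass of the four fermions, that is, after
radiation. The lepton pair has the squared mass $s_1=m_1^2$ and the quark pair
$s_2=m_2^2$. In the four-fermion rest frame their momenta are
\begin{equation}
k_1=(E_1,0,0,p),\qquad k_2=(E_2,0,0,-p),\qquad p=\frac{\sqrt\lambda}{2\sqrt s},
\end{equation}
with $\lambda=(s-s_1-s_2)^2-4s_1s_2$. The electron moves along
$(\sin\theta,0,\cos\theta)$. The direction of the $\ell^-$ in the rest frame of
$k_1$ is $(\theta_1,\phi_1)$, and that of the quark in the rest frame of $k_2$
is $(\theta_2,\phi_2)$. Both frames are reached by boosts along $z$, without
rotation. I use
\begin{equation}
r_i=\frac{E_i+p}{m_i},\quad
\ch=\frac{s-s_1-s_2}{2m_1m_2},\quad
\sh=\frac{\sqrt\lambda}{2m_1m_2},\quad
r=r_1r_2=\ch+\sh .
\end{equation}
The exchanged neutrino has the virtuality $-m_1m_2D$, where
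\begin{equation}
D=\ch-\sh\cos\theta=\frac1r+\sh\,(1-\cos\theta)=r-\sh\,(1+\cos\theta).
\label{D}
\end{equation}

The symbol $\kappa$ stands for $s$, $s_1$, $s_2$ and the rapidity of the
four-fermion system. It may also label runs with different beams. I restrict
$\kappa$ to a compact region with $s_1,s_2,\lambda>0$. Collinear radiation
changes the distribution of $\kappa$ and the helicity content of the beams, but
not the amplitudes at given $\kappa$. The mean value of a weight $f$ is thus
\begin{equation}
\E[f]=\frac1\sigma\int L(\dd\kappa)\,\av{fF},\qquad
F=|M_L|^2+\varrho(\kappa)\,|M_R|^2,
\label{xs}
\end{equation}
with $\sigma=\int L(\dd\kappa)\av F$. Here $\av{\dots}$ is the flat average
over $\cos\theta$ and the two decay directions, and $M_{L}$, $M_R$ are the
amplitudes for left- and right-handed electrons. The non-zero finite positive
measure $L$ contains the radiator, the beam spectrum, the left-handed
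luminosity, the phase space factor, and both Breit--Wigner factors. The bounded
function $\varrho\ge0$ is the ratio of right- to left-handed luminosity.
Nothing else will be assumed about $L$ and $\varrho$.

The decay amplitudes for spin components $a,b\in\{+,0,-\}$ along $z$ are
$l_a(1)$ and $l_b(2)$, where
\begin{equation}
l_a(i)=d_a(\theta_i)\,e^{ia\phi_i},\qquad
d_\pm(\theta)=\frac{1\mp\cos\theta}{\sqrt2},\qquad d_0(\theta)=-\sin\theta .
\end{equation}
With $B$ denoting the sum of the background diagrams, one has
\begin{equation}
M_L=\sum_{a,b}\M_{ab}\,l_a(1)\,l_b(2)+B .
\end{equation}
The signal ({\tt CC03}) amplitudes are derived in appendix~\ref{hel}:
\begin{align}
\M_{\pm\pm}&=\mp\,\sh\,\frac{\sin\theta\,(1\mp\cos\theta)}{D},
\label{Mpp}\\
\M_{ab}&=d_{a+b}(\theta)\,P_{ab},\qquad
P_{ab}=X_{ab}+\frac{(2-|ab|)\,r_1^a\,r_2^b}{D}\qquad(|a+b|\le1).
\label{Mab}
\end{align}
The seven form factors $X_{ab}(\kappa)$ do not depend on the angles. I write
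$X_{ab}=X^{\sf SM}_{ab}+\Delta X_{ab}$ and allow the anomalous parts to be
arbitrary complex functions of $\kappa$. The standard model values are given in
eq.~(\ref{XSM}). The amplitude $M_R$ has no neutrino exchange, and its signal
part is $d^R_{a+b}X^R_{ab}$ with $d^R_0=d_0$ and $d^R_\pm=-d_\mp$. The
$X^R_{ab}$ are arbitrary as well.

Only one property of the background is needed. In every diagram of
(\ref{proc}) except neutrino exchange, the beams annihilate into one photon or
$Z$ boson. Any sum of such diagrams is linear in the electron current, so it
has the form
\begin{equation}
S=\sum_{\mu=0,\pm}d_\mu(\theta)\,v_\mu ,
\label{ann}
\end{equation}
with $d^R_\mu$ in place of $d_\mu$ for right-handed electrons. The $v_\mu$ are
the spherical components of a vector built from the final state, and are
independent of $\theta$. Under the rotation $\phi_{1,2}\to\phi_{1,2}+\alpha$
they are multiplied by $e^{i\mu\alpha}$, up to a phase common to all diagrams.
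I call the part of a function which is multiplied by $e^{i\nu\alpha}$ its mode
$\nu$. Since $d_+d_-=\frac12\sin^2\theta$, eq.~(\ref{ann}) implies
\begin{equation}
\begin{array}{l}
|S|^2\ \mbox{has no modes with}\ |\nu|\ge3,\ \mbox{and}\\
\mbox{its mode 2 depends on $\theta$ only through a factor}\ \sin^2\theta .
\end{array}
\label{key}
\end{equation}
All terms bilinear in the anomalous couplings are of this type. So are their
interference with the background and the whole right-handed cross-section.

\section{Sum Rules}
\label{rules}

I now construct weights which annihilate all terms of the type (\ref{key}) and
still determine the seven $X_{ab}$.

For the leptonic decay I use the projectors
\begin{gather}
\pi_{\pm\pm}=\tfrac34\left(5\cos^2\theta_1\mp2\cos\theta_1-1\right),\qquad
\pi_{+-}=3e^{-2i\phi_1},\nonumber\\
\pi_{+0},\ \pi_{0-}=-\tfrac{3}{2\sqrt2}\sin\theta_1\,(1\mp5\cos\theta_1)\,
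e^{-i\phi_1},
\end{gather}
which satisfy $\av{\pi_{aa'}\,l_c\,l_{c'}^*}=\delta_{ac}\delta_{a'c'}$. For the
hadronic decay I use only the analogues of $\pi_{+-}$ and of
$\pi_{+0}-\pi_{0-}$:
\begin{equation}
\chi_2=3e^{-2i\phi_2},\qquad
\chi_1=\tfrac{15}{\sqrt2}\sin\theta_2\cos\theta_2\,e^{-i\phi_2}.
\end{equation}
Both are invariant under $(\theta_2,\phi_2)\to(\pi-\theta_2,\phi_2+\pi)$.
Either jet may therefore be taken as the quark.

Averaged with the squared signal amplitude over the decay angles,
$\pi_{aa'}\chi_2$ and $\pi_{aa'}\chi_1$ give, respectively,
\begin{equation}
Y_{aa'}=\M_{a+}\M^*_{a'-},\qquad
Z_{aa'}=\M_{a+}\M^*_{a'0}-\M_{a0}\M^*_{a'-}.
\end{equation}
Eight of these are needed. From eqs.~(\ref{D}), (\ref{Mpp}) and (\ref{Mab}),
\begin{align}
\nu=4:\quad Y_{+-}&=-\sh^2\sin^4\theta\,/D^2,\nonumber\\[1mm]
\nu=3:\quad Y_{0-}&=\tfrac{\sh}{\sqrt2}\sin^3\theta\;P_{0+}/D,\nonumber\\
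Y_{+0}&=-\tfrac{\sh}{\sqrt2}\sin^3\theta\;P^*_{0-}/D,\nonumber\\
Z_{+-}&=-\tfrac{\sh}{\sqrt2}\sin^3\theta\;(P_{+0}+P^*_{-0})/D,\nonumber\\[1mm]
\nu=2:\quad Y_{--}&=\sin^2\theta\left(1-\tfrac rD\right)P_{-+},\nonumber\\
Y_{++}&=\sin^2\theta\left(1-\tfrac1{rD}\right)P^*_{+-},\nonumber\\
Z_{+0}&=\sin^2\theta\left[\left(1-\tfrac1{rD}\right)P^*_{00}
 -\tfrac12P_{+0}P^*_{0-}\right],\nonumber\\
Z_{0-}&=\sin^2\theta\left[\left(\tfrac rD-1\right)P_{00}
 +\tfrac12P_{0+}P^*_{-0}\right].
\label{bil}
\end{align}
Each line has the form $f_\nu=\sin^\nu\theta\,(R_0+R_1/D+R_2/D^2)$. Here
$R_0=0$ for $\nu\ge3$, and $R_1=0$ for $\nu=4$. Products of two form factors
occur only in $R_0$.

For the production angle I take
\begin{gather}
h_4=\frac{15}8D^2,\qquad h_3=\frac{15}{8\,\ch}D^2\sin\theta,\nonumber\\
h_2=\frac{15}{8\,\sh\,\ch}D^2\left(4D\cos\theta+3\,\sh\sin^2\theta\right).
\end{gather}
The last function is chosen such that
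\begin{equation}
h_2\sin^2\theta=-\frac{15}{8\,\sh\,\ch}\,
\frac{\dd}{\dd\cos\theta}\left(D^3\sin^4\theta\right),
\qquad\mbox{hence}\quad\av{h_2\sin^2\theta}=0 .
\label{kill}
\end{equation}
With $\av{\sin^4\theta}=8/15$ and $\av{D\sin^4\theta}=8\,\ch/15$, and one
integration by parts for $\nu=2$, one finds
\begin{equation}
\av{h_4f_4}=R_2,\qquad \av{h_3f_3}=R_1+\frac{R_2}{\ch},\qquad
\av{h_2f_2}=R_1+\frac{2R_2}{\ch}.
\label{res}
\end{equation}

The reference weight is
\begin{equation}
W_0=-\frac{h_4}{\sh^2}\re(\pi_{+-}\chi_2)
=-\frac{135}{8\,\sh^2}\,D^2\cos2(\phi_1+\phi_2).
\end{equation}
Seven complex weights $W_k$ are listed in table~\ref{tabW}. Their moments with
the squared signal amplitude follow by inserting eq.~(\ref{bil}) into
eq.~(\ref{res}).

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|l|}
\hline
$k$&$W_k$&$\Lambda_k(X)$&$e_k$\\ \hline
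1&$\sqrt2\,h_3\pi_{0-}\chi_2/\sh$&$X_{0+}$&$2r_2/\ch$\\
2&$-\sqrt2\,h_3\pi_{+0}\chi_2/\sh$&$X^*_{0-}$&$2/(r_2\ch)$\\
3&$-\sqrt2\,h_3\pi_{+-}\chi_1/\sh$&$X_{+0}+X^*_{-0}$&$4E_1/(m_1\ch)$\\
4&$-h_2\pi_{--}\chi_2/r$&$X_{-+}$&$(r_2/r_1)(2/\ch-1/r)$\\
5&$-r\,h_2\pi_{++}\chi_2$&$X^*_{+-}$&$(r_1/r_2)(2/\ch-r)$\\
6&$-r_2\,h_2\pi_{+0}\chi_1$&$X^*_{00}/r_1+X_{+0}+rX^*_{0-}$&
 $8E_1/(m_1\ch)-2r_2$\\
7&$h_2\pi_{0-}\chi_1/r_2$&$r_1X_{00}+X^*_{-0}+X_{0+}/r$&
 $8E_1/(m_1\ch)-2/r_2$\\ \hline
\end{tabular}
\end{center}
\caption{\label{tabW}\it The weights and their signal moments
$\Lambda_k(X)+e_k$.}
\end{table}

To include the background, write $M_L=T+S_0+B$, where $T$ is the neutrino
exchange and $S_0$ the sum of the two $s$-channel signal diagrams. Then
\begin{equation}
F=|T+S_0|^2+2\re(TB^*)+\left\{|S_0+B|^2-|S_0|^2+\varrho|M_R|^2\right\}.
\end{equation}
Each term in braces obeys (\ref{key}). It is annihilated by $W_0,\dots,W_3$,
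which select modes $|\nu|\ge3$, and by $W_4,\dots,W_7$, which select the mode 2
and satisfy eq.~(\ref{kill}). The term $\re(TB^*)$ contains no anomalous
coupling. It has no mode $\pm4$, because $T$ has $|\mu|\le2$ and $B$ has
$|\mu|\le1$. Therefore
\begin{equation}
\av{W_0F}=1,\qquad \av{W_kF}=\Lambda_k(X)+e_k+b_k,\qquad
b_k=\av{2W_k\re(TB^*)} .
\label{mom}
\end{equation}
The $b_k(\kappa)$ vanish for {\tt CC03}. They are standard model Born
integrals, of the same kind as the functions ${\cal G}^{ta_i}$ of \cite{BR},
and I leave them in integral form. They are the only place where the $W$
propagators enter eq.~(\ref{mom}).

The map $X\mapsto\Lambda(X)$ is linear over the real numbers, and it can be
inverted. Four form factors are read off directly:
\begin{equation}
X_{0+}=\Lambda_1,\qquad X_{0-}=\Lambda_2^*,\qquad
X_{-+}=\Lambda_4,\qquad X_{+-}=\Lambda_5^*.
\label{inv1}
\end{equation}
The combination $\Xi=\Lambda_6+\Lambda_7-\Lambda_3-r\Lambda_2-\Lambda_1/r$
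equals $r_1X_{00}+X^*_{00}/r_1$. Since $r_1+1/r_1=2E_1/m_1$ and
$r_1-1/r_1=2p/m_1\ne0$, the other three are
\begin{gather}
X_{00}=\frac{m_1}2\left(\frac{\re\Xi}{E_1}+i\,\frac{\im\Xi}p\right),\nonumber\\
X_{+0}=\Lambda_6-r\Lambda_2-\frac{X^*_{00}}{r_1},\qquad
X_{-0}=(\Lambda_3-X_{+0})^* .
\label{inv2}
\end{gather}

Finally, define weights $w_{ab}$ by evaluating eqs.~(\ref{inv1}) and
(\ref{inv2}) event by event, with the replacement
\begin{equation}
\Lambda_k\ \to\ W_k-\left[\Lambda_k(X^{\sf SM})+e_k+b_k\right]W_0 .
\end{equation}
Since $F$ is real, the inversion commutes with the angular average, and
eq.~(\ref{mom}) gives $\av{w_{ab}F}=\Delta X_{ab}$. With eq.~(\ref{xs}) this
proves the main result. {\it For all form factors $X$ and $X^R$, all $L$ and
$\varrho$, and every bounded function $f(\kappa)$,}
\begin{equation}
\boxed{\ \E\bigl[f\,w_{ab}\bigr]=\E\bigl[f\,\Delta X_{ab}\,W_0\bigr],
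\qquad \E\bigl[f\,W_0\bigr]=\frac1\sigma\int L(\dd\kappa)\,f .\ }
\label{main}
\end{equation}
{\it The weights are bounded, do not distinguish the two jets, and do not
depend on $\Delta X$, $X^R$, $L$, or $\varrho$.} The second relation says that
$W_0$ measures the radiator in the same events in which $w_{ab}$ measures the
couplings.

For the signal process with longitudinal polarization, no such sum rule exists
for any $X^R_{ab}$, because $F$ is invariant under $X^R\to e^{i\alpha}X^R$.
This is the blind direction found at first order in \cite{DNN}. With transverse
polarization the seven missing sum rules exist, as I show in
appendix~\ref{trans}. Cuts, the unobserved neutrino, and QCD corrections are
treated in appendix~\ref{cuts}.

For the charge conjugate channel the roles of the two decays are exchanged.
Eqs.~(\ref{Mpp}) and (\ref{Mab}) keep their form under $a\leftrightarrow b$,
$1\leftrightarrow2$, so the derivation is the same.

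\section{Anomalous Couplings}
\label{ano}

Each of the two vertices has seven Lorentz structures \cite{HPZH}. The
Lagrangian of \cite{Biebel,BR} uses four of them, with the couplings
$\delta_Z$, $x_{\gamma,Z}$, $y_{\gamma,Z}$, and $z_Z$. A structure with
strength $e\,n_\gamma$ for the photon and $e\,n_Z$ for the $Z$ enters $M_L$
through
\begin{equation}
n_L=2s_W^2\,n_\gamma+(1-2s_W^2)\frac{s_W}{c_W}\,\xi\,n_Z,\qquad
\xi=\frac s{s-m_Z^2+im_Z\Gamma_Z}.
\label{nL}
\end{equation}
With the functions $A^n_{ab}$ of table~\ref{tabA},
\begin{equation}
\Delta X_{ab}=\frac\lambda{s^2}\sum_{n}n_LA^n_{ab},\qquad
X^{\sf SM}_{ab}=\frac\lambda{s^2}\left[2s_W^2+(1-2s_W^2)\xi\right]
A^\delta_{ab}-\beta_{ab}.
\label{XSM}
\end{equation}

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|cccc|c|}
\hline
$ab$&$A^\delta$&$A^x$&$A^y$&$A^z$&$\beta$\\ \hline
$\pm\mp$&1&0&$\frac s{2m_W^2}$&0&1\\
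$0\pm$&$\frac{\sqrt s}{m_1}$&$\frac{\sqrt s}{2m_1}$&
 $\frac{m_1\sqrt s}{2m_W^2}$&$\pm\frac{\sqrt{\lambda s}}{2m_1m_W^2}$&
 $\frac{2E_1}{m_1}$\\
$\pm0$&$\frac{\sqrt s}{m_2}$&$\frac{\sqrt s}{2m_2}$&
 $\frac{m_2\sqrt s}{2m_W^2}$&$\pm\frac{\sqrt{\lambda s}}{2m_2m_W^2}$&
 $\frac{2E_2}{m_2}$\\
$00$&$\frac{s+s_1+s_2}{2m_1m_2}$&$\frac s{2m_1m_2}$&0&0&
 $\frac{2E_1E_2}{m_1m_2}$\\ \hline
\end{tabular}
\end{center}
\caption{\label{tabA}\it Off-shell vertex functions. The sign of $z_Z$ depends
on the convention for the dual field tensor and is fixed here by the table.}
\end{table}

A simple example is the parity violating coupling $z_Z$, for which
\cite{Biebel} uses the forward--backward asymmetry. The weights $\re(W_1-W_2)$
and $W_0$ give, at fixed $\kappa$,
\begin{multline}
\frac{\av{D^2\sin\theta\sin\theta_1\cos(\phi_1+2\phi_2)\,F}}
{\av{D^2\cos2(\phi_1+\phi_2)\,F}}\\
=\frac{4m_1}{\sqrt s}+\frac{\lambda\,(s-s_1-s_2)}{s^{3/2}\,m_1m_W^2}\,\re z_L
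+\frac{\ch}{\sh}\re(b_1-b_2).
\end{multline}
The other five couplings are absent, and so is $z_Z^2$.

In general, let $g$ be a vector of real parameters on which the vertices depend
linearly, so that $\Delta X=K(\kappa)\,g$. I assume that
\begin{equation}
K(\kappa)\,g=0\ \ \mbox{for $L$-almost all $\kappa$}\quad\Longrightarrow\quad
g=0 .
\label{inj}
\end{equation}
This holds in the cases of interest, as I now check.

The four columns $A^n$ of table~\ref{tabA} are linearly independent. In a
vanishing combination with coefficients $\delta,x,m_W^2y,z$, the difference of
the rows $0+$ and $0-$ gives $z=0$. The remaining conditions are
\begin{equation}
2\delta+sy=0,\qquad 2\delta+x+s_{1,2}\,y=0,\qquad (s+s_1+s_2)\delta+sx=0 .
\end{equation}
A non-zero solution requires $s_1=s_2=s/4$, which is excluded by $\lambda>0$.
Thus $\delta_L$, $x_L$, $y_L$, and $z_L$ are fixed at each $\kappa$. For the
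three parameters of \cite{Biebel} one has
\begin{gather}
\delta_L=\frac{1-2s_W^2}{c_W^2}\,\xi\,\alpha_{W\phi},\qquad
y_L=\left[2s_W^2+(1-2s_W^2)\xi\right]\alpha_W,\nonumber\\
x_L=s_W^2\left[2-\frac{1-2s_W^2}{c_W^2}\,\xi\right]
(\alpha_{W\phi}+\alpha_{B\phi}).
\end{gather}
None of the prefactors vanishes for $s>2m_Z^2$, where $\re\xi>0$ and $|\xi|<2$.
In this region the components of $(\re K^\dagger K)^{-1}\re(K^\dagger w)$, with
$w=(w_{ab})$, are the weights announced in eq.~(\ref{ratio}).

For 14 complex constant couplings, the seven structures are independent at
$s_1=s_2=m_W^2$ if $s>4m_W^2$; see table~1 of \cite{DNN}. Their determinant is
analytic, so they are independent for almost all $s_1,s_2$. Two different
values of $s$ then separate $n_\gamma$ from $n_Z$ in eq.~(\ref{nL}). Condition
(\ref{inj}) therefore holds for all 28 real parameters as soon as the sample
covers more than one value of $s$ above threshold. The same argument applies to
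the six couplings of \cite{Biebel}.

For a sample of $N$ independent events, define
\begin{equation}
\hat g=\Bigl(\sum_{\rm events}W_0\re K^\dagger K\Bigr)^{-1}
\sum_{\rm events}\re(K^\dagger w).
\label{est1}
\end{equation}
By eq.~(\ref{main}), the matrix divided by $N$ converges to
$\sigma^{-1}\int L\,\re K^\dagger K$. This limit is positive definite by
(\ref{inj}). The variables $\re K^\dagger(w-W_0Kg)$ are bounded and have mean
zero. The central limit theorem then gives $\hat g-g={\cal O}(N^{-1/2})$ in
probability, for every $g$. No starting value is needed and no second solution
appears.

The weights above were not chosen for small variance. The lost precision can be
recovered in one step, in the spirit of Le Cam's one-step estimators
\cite{vdV}. For this step $\varrho$ must be known, while $L$ remains unknown.
Symmetrize $F$ in the two jets and write $F=F_0+g_jF_j+g_jg_kF_{jk}$, with
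repeated indices summed. For $\epsilon>0$ let
\begin{gather}
O_j=\frac{F_j}{F_0+\epsilon}-\frac1{\av{F_0}}
\left\langle\frac{F_0F_j}{F_0+\epsilon}\right\rangle,\nonumber\\
U_{jk}(\kappa)=\av{O_jF_k},\qquad Q_{jkl}(\kappa)=\av{O_jF_{kl}} .
\end{gather}
These are the optimal observables of \cite{DN94}, made bounded and centred at
each $\kappa$. Since $\av{O_jF_0}=0$ and $\av{W_0F}=1$, they satisfy exactly
\begin{equation}
\E[O_j]=\E[W_0U_{jk}]\,g_k+\E[W_0Q_{jkl}]\,g_kg_l .
\label{OO}
\end{equation}
The coefficients are now measured along with the observables. In the bilinear
term I insert $\hat g$, and define $\tilde g$ by the linear system
\begin{equation}
\Bigl(\sum_{\rm events}W_0U_{jk}\Bigr)\tilde g_k
=\sum_{\rm events}\left(O_j-W_0Q_{jkl}\,\hat g_k\hat g_l\right).
\label{est2}
\end{equation}

To analyse it, consider the matrix
\begin{equation}
I_{jk}=\frac1{\sigma^{\sf SM}}\int L(\dd\kappa)\left(
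\left\langle\frac{F_jF_k}{F_0}\right\rangle
-\frac{\av{F_j}\av{F_k}}{\av{F_0}}\right).
\end{equation}
Because $F\ge0$ for all $g$, one has $F_j^2\le4F_0F_{jj}$ (no sum). Hence $I$
is finite. By dominated convergence, the standard model values of
$\bar U=\E[W_0U]$ and $\bar V=\E[OO^T]$ both tend to $I$ for $\epsilon\to0$.

The matrix $I$ is positive definite. Indeed, by the Cauchy--Schwarz inequality,
$u^TIu=0$ implies $u_jF_j=c(\kappa)F_0$ almost everywhere. Averaging this with
$W_0$ gives $c=0$. Averaging it with $w$ then gives $Ku=0$, so $u=0$ by
(\ref{inj}).

For small $\epsilon$ the matrix $\bar U$ is therefore invertible. At any other
$g$, $\E[W_0U]$ differs from it only by the factor $\sigma^{\sf SM}/\sigma$.
Comparing eqs.~(\ref{OO}) and (\ref{est2}) shows that
$\tilde g-g={\cal O}(N^{-1/2})$ for every $g$. At $g=0$ the product
$\hat g_k\hat g_l$ is of order $1/N$ and drops out asymptotically. Then
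$\sqrt N\,\tilde g$ becomes Gaussian with mean zero and covariance
\begin{equation}
\bar U^{-1}\,\bar V\,(\bar U^{-1})^T\ \longrightarrow\ I^{-1}
\qquad(\epsilon\to0).
\end{equation}

A method which is valid for every $L$ must also work for the family
$L\av{F_0}/\av F$. In this family the distribution of $\kappa$ does not depend
on $g$, and the Fisher information at $g=0$ is exactly $I$. Thus $I^{-1}$ is
the Cram\'er--Rao bound for an unknown $L$, and $\tilde g$ comes arbitrarily
close to it. If $L$ is known, the rate and the spectrum of $\kappa$ carry
further information, which is not used here.

\section{Conclusions}

I have shown that the bilinear expansion (\ref{quad}) can be replaced by exact
linear sum rules, in which the radiator does not have to be known. They give
the seven left-handed form factors at each kinematical point, and with known
transverse polarization also the seven right-handed ones. Constant couplings
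follow from eq.~(\ref{est1}) without ambiguity, whatever their size.
Eq.~(\ref{est2}) keeps this property and approaches the smallest asymptotic
errors which are possible at the standard model for an unknown $L$.

Electroweak loops and non-collinear photons are outside this derivation and
must be added in a precision analysis. The weights depend on the neutrino
momentum. In the presence of ISR I can eliminate it exactly only for an
on-shell leptonic $W$. I have made no numerical study, so the sample size at
which the asymptotic errors are reached remains to be determined. This matters
most for the separation of photon and $Z$ couplings in eq.~(\ref{est1}), since
$\xi$ varies slowly with $s$.

\appendix

\section{Helicity Amplitudes}
\label{hel}

The decay currents are conserved, so only the three spin-one states of each $W$
contribute. Let $\varepsilon_1$ and $\varepsilon_2$ be the conjugated
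polarization vectors. For spin $\pm$ they are $\mp(0,1,\mp i,0)/\sqrt2$. For
spin 0 they are $(p,0,0,E_1)/m_1$ and $(-p,0,0,E_2)/m_2$.

In this appendix $S=\sin\frac\theta2$ and $C=\cos\frac\theta2$. The left-handed
beam spinors are $u=(-S,C)^T$ and $v=(C,S)^T$. The electron current is
$\vec\jmath=v^\dagger\vec\sigma u=(\cos\theta,-i,-\sin\theta)$, and its
spherical components are the $d_\mu(\theta)$. The current $\vec\jmath^{\;*}$ of
right-handed electrons gives the $d^R_\mu$.

Let $q=p_{e^-}-k_1$ and
$\hat\varepsilon=\varepsilon^0+\vec\varepsilon\cdot\vec\sigma$. Up to a factor
which is absorbed in $L$,
\begin{equation}
\M_{ab}=2p\left[\frac{v^\dagger\hat\varepsilon_2\,(q^0-\vec q\cdot\vec\sigma)\,
\hat\varepsilon_1u}{q^2}+\frac1s\sum_nn_L\;\vec\jmath\cdot\vec\Gamma_n\right].
\label{feyn}
\end{equation}
The sum includes the standard model vertex. It is the structure
$\Gamma_\delta$ below, with $n_\gamma=1$ and $n_Z=c_W/s_W$.

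The first term equals $-v_b\,{\cal Q}\,u_a/D$, with
\begin{gather}
{\cal Q}=\frac{2\,\sh}{\sqrt s}\,(q^0-\vec q\cdot\vec\sigma)=
\begin{pmatrix}D-r_2/r_1&-2\,\sh\,SC\\-2\,\sh\,SC&r_1/r_2-D\end{pmatrix},
\nonumber\\
u_+=\begin{pmatrix}0\\ \sqrt2S\end{pmatrix},\quad
u_0=-\begin{pmatrix}r_1S\\ C/r_1\end{pmatrix},\quad
u_-=\begin{pmatrix}\sqrt2C\\0\end{pmatrix},\\
v_+=(-\sqrt2S,\,0),\quad v_0=(C/r_2,\,-r_2S),\quad v_-=(0,\,\sqrt2C).\nonumber
\end{gather}
Here $u_a=\hat\varepsilon_1u$ and $v_b=v^\dagger\hat\varepsilon_2$. The cases
$a=b=\pm$ give eq.~(\ref{Mpp}) at once. With $2\,\sh\,S^2=D-1/r$ and
$2\,\sh\,C^2=r-D$, the others are
\begin{align}
v_\mp{\cal Q}u_\pm&=d_0\left[D-(r_1/r_2)^{\pm1}\right],\nonumber\\
v_\pm{\cal Q}u_0&=d_\pm\left[(r_1+1/r_1)D-2r_2^{\pm1}\right],\nonumber\\
v_0{\cal Q}u_\pm&=d_\pm\left[(r_2+1/r_2)D-2r_1^{\pm1}\right],\nonumber\\
v_0{\cal Q}u_0&=d_0\left[\tfrac12(r_1+1/r_1)(r_2+1/r_2)D-2\right].
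\end{align}
These yield the pole terms of eq.~(\ref{Mab}) and the $\beta_{ab}$ of
table~\ref{tabA}.

By rotational invariance about $z$, the second term of eq.~(\ref{feyn}) is a
multiple of $d_{a+b}$ for any vertex, and it vanishes for $|a+b|=2$. The four
structures of table~\ref{tabA} are
\begin{align}
\Gamma_x&=(k_2\varepsilon_1)\,\varepsilon_2-(k_1\varepsilon_2)\,\varepsilon_1,
\qquad
\Gamma_\delta=(k_1-k_2)(\varepsilon_1\varepsilon_2)+2\Gamma_x,\nonumber\\
m_W^2\Gamma_y&=(k_1-k_2)\left[\tfrac s2(\varepsilon_1\varepsilon_2)
-(k_2\varepsilon_1)(k_1\varepsilon_2)\right]
+s_1(k_2\varepsilon_1)\,\varepsilon_2-s_2(k_1\varepsilon_2)\,\varepsilon_1,
\nonumber\\
m_W^2\vec\Gamma_z&=-i\sqrt\lambda\;\hat z\times\vec\Gamma_x .
\end{align}
The non-zero scalar products are $(\varepsilon_1\varepsilon_2)=1$ for
$ab=\pm\mp$, $(\varepsilon_1\varepsilon_2)=-\ch$ for $ab=00$,
$(k_2\varepsilon_1)=p\sqrt s/m_1$ for $a=0$, and
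$(k_1\varepsilon_2)=-p\sqrt s/m_2$ for $b=0$. Inserting them gives
$\vec\jmath\cdot\vec\Gamma_n=2p\,d_{a+b}A^n_{ab}$.

There are two checks. For $s_1=s_2=m_W^2$, the pole terms of eq.~(\ref{Mab}),
$\beta_{ab}$, and $A^{\delta,x,y}$ reduce to the coefficients of \cite{HPZH},
as listed in table~1 of \cite{DNN}; the helicities used there are $(a,-b)$. Off
shell, $\frac1{32}\lambda s_1s_2\sum_{ab}(d_{a+b}A^n_{ab})^2$ reproduces the
four functions ${\cal G}^s_{nn}$ of \cite{BR}, where the powers of $m_W$ are
part of the couplings.

\section{Transverse Polarization}
\label{trans}

If both beams are transversely polarized, $F$ has the additional term
$2\re(\tau e^{2i\Phi}M_LM_R^*)$, where $\Phi$ is the suitably oriented azimuth
of the event around the beam \cite{DNN}. I assume that $\tau(\kappa)\neq0$ is
known, including any depolarization by radiation. The weights of
section~\ref{rules} do not depend on $\Phi$ and are unaffected.

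A factor $e^{-2i\Phi}/\tau$ isolates $M_LM_R^*$. Its signal part has the
following projections:
\begin{equation}
\begin{array}{llll}
\pi_{+0}\chi_2:&-d_+\M_{++}X^{R*}_{0-},\qquad&
\pi^*_{0-}\chi^*_2:&-d_-\M_{--}X^{R*}_{0+},\\[1mm]
\pi_{+-}\chi_1:&-d_+\M_{++}X^{R*}_{-0},&
\pi^*_{+-}\chi^*_1:&d_-\M_{--}X^{R*}_{+0},\\[1mm]
\pi_{++}\chi_2:&d_0\M_{++}X^{R*}_{+-},&
\pi_{--}\chi^*_2:&d_0\M_{--}X^{R*}_{-+},\\[1mm]
\pi_{+0}\chi_1:&\multicolumn{3}{l}{d_0\M_{++}X^{R*}_{00}
+d_+^2P_{+0}X^{R*}_{0-}.}
\end{array}
\end{equation}
By eq.~(\ref{ann}), the interference of a left- and a right-handed annihilation
amplitude has no modes $|\nu|\ge3$. Its modes $\pm2$ are proportional to
$d_\pm^2$.

The first four projections have $|\nu|=3$, and each gives one form factor. The
last three have $\nu=\pm2$. For these I take as $\theta$ weight the component
of $d_0\M_{\pm\pm}$ orthogonal to $d_\pm^2$. It is not zero, because
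$d_0\M_{\pm\pm}/d_\pm^2=\pm2\,\sh\,(1\pm\cos\theta)/D$ is not constant. This
weight removes all products of annihilation amplitudes, including
$X_{+0}X_{0-}^{R*}$ in the last line. Besides $X^{R*}_{00}$, that line then
contains only a known multiple of $X^{R*}_{0-}$, which is already determined.

The interference of $T$ with the right-handed background does not depend on the
couplings and is subtracted with $W_0$ as before. Thus eq.~(\ref{main}) has an
analogue for each $X^R_{ab}$. The right-handed combinations
$n_R=2s_W^2(n_\gamma-\xi n_Zs_W/c_W)$ are independent of those in
eq.~(\ref{nL}). Both vertices are therefore determined at each $\kappa$.

\section{Cuts and QCD Corrections}
\label{cuts}

Fix $\kappa$, and let ${\cal V}$ be the real span of the jet-symmetrized
functions $F$ for all $X$, $X^R$, and $\varrho$. This space has finite
dimension, and its elements are analytic in the angles. Let $0\le\eta\le1$ be a
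known acceptance, symmetric in the jets and positive on some open set of
angles. By analyticity, $\av{\eta ff'}$ is a scalar product on ${\cal V}$. For
each real weight $W$ there is then a unique $W^\eta\in{\cal V}$ with
\begin{equation}
\av{\eta\,W^\eta f}=\av{Wf}\qquad\mbox{for all }f\in{\cal V}.
\end{equation}
It is found by inverting a Gram matrix. Applied to $W_0$ and to the real and
imaginary parts of $w_{ab}$, this gives the same moments at each $\kappa$ from
the accepted events alone.

With ISR the neutrino momentum along the beam is not measured. If the leptonic
$W$ is on shell, the condition $s_1=m_W^2$ leaves two solutions. Their
rapidities are mirror images with respect to that of the charged lepton. Let
$p^\pm$ denote light-cone components along the beam. Accept an event only if
exactly one solution gives total components $P^\pm$ which do not exceed the
maximal collision energy. This solution must be the true one.

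The accepted set contains an open set of angles for every $\kappa$. Indeed, the
false solution has $p_\nu'^{\,+}=p_\nu^-p_\ell^+/p_\ell^-$. This diverges when
the lepton approaches the electron beam, since then $p_\ell^-\to0$ and
$p_\nu^-p_\ell^+\to s_1$. Without radiation, every event with two distinct
solutions is accepted, because $p_\nu^+p_\nu^-$ is the same for both. The
construction above then gives sum rules in terms of the visible momenta alone,
in the limit of a narrow leptonic $W$.

To include QCD corrections, let $(\theta_2,\phi_2)$ describe an unoriented axis
$\vec n$ in the hadronic rest frame, such as the thrust axis. Property
(\ref{key}) holds for any hadronic final state. By rotational invariance, the
decay tensor of the $W$ at fixed axis is
$t_0\delta_{ij}+t_2(\delta_{ij}-n_in_j)$. The second term has the form of the
symmetrized Born tensor, and the first is annihilated by $\chi_1$ and $\chi_2$.
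All eight signal moments are thus multiplied by the same factor $t_2(s_2)$,
which is absorbed in $L$. For {\tt CC03} with massless quarks, eq.~(\ref{main})
therefore holds with unchanged weights to all orders in $\alpha_s$. With
background, only the coupling-independent numbers $b_k$ are corrected.

\end{document}
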